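# THE LEAST DEGREE OF AN IDENTITY OF THE ALGEBRAS $M_{a,b}(E)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the infinite dimensional Grassmann algebra in characteristic zero, and let $d(a,b)$ be the least degree of a polynomial identity of the verbally prime algebra $M_{a,b}(E)$, $a\ge b$. The Amitsur–Levitzki theorem says that $d(a,0)=2a$. For $b\ge1$ we prove
$$(b+1)(2a+1-b)\le d(a,b)\le (b+1)(2a+1)-1 .$$
This determines $d(a,b)$ asymptotically whenever $b=o(a)$, and within a factor of two in all cases. The lower bound comes from restricting the sign permutation action of $S_n$ to the alternating group. The upper bound is given by an explicit polynomial, which is shown to be of least degree among the identities that alternate in all but $b$ variables.

## §0. Introduction.

Let $F$ be a field of characteristic zero, and let $E=E_0\oplus E_1$ be the unital Grassmann algebra of an infinite dimensional space over $F$. The algebra $M_{a,b}(E)$ consists of the block matrices whose $a\times a$ and $b\times b$ diagonal blocks have entries in $E_0$, and whose other two blocks have entries in $E_1$. We assume throughout that $a\ge b\ge 0$ and $a\geq 1$.

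Together with $M_k(F)$ and $M_k(E)$, these algebras generate the verbally prime varieties on which Kemer's structure theory is built [K]. We study the Amitsur–Levitzki problem for them:

*Find the least degree $d(a,b)$ of a nonzero polynomial identity of $M_{a,b}(E)$.*

The classical theorem [AL] is the case $d(a,0)=2a$. Popov's basis of identities [P] gives $d(1,1)=5$, and for the related algebra $M_2(E)$ the least degree is $8$, by Vishne [V].

The general estimates known to us are far apart. The staircase argument gives $d(a,b)\ge 2(a+b)$. The description of the trace identities by Razmyslov [Ra2] and Berele [Be] gives $d(a,b)\ge ab+a+b$, and counting codimensions gives $d(a,b)=O((a+b)^2)$. For fixed $b\ge1$, these do not decide whether the growth in $a$ is linear or quadratic. Our main result is the following.

**Theorem 1 (see Theorems 1.5 and 3.2).** Let $a\ge b\ge1$. Then
$$(b+1)(2a+1-b)\ \le\ d(a,b)\ \le\ (b+1)(2a+1)-1. \tag{0.1}$$
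In particular, $d(a,b)\sim 2a(b+1)$ as $a\to\infty$ with $b=o(a)$.

We now describe the identity. Given nonnegative integers $\mathbf m=(m_0,\dots,m_r)$ with sum $m$, let
$$A_{\mathbf m}(x_1,\dots,x_m;y_1,\dots,y_r)=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\;
\underbrace{x_{\sigma(1)}\cdots}_{m_0}\;y_1\;\underbrace{\cdots}_{m_1}\;y_2\cdots y_r\;\underbrace{\cdots x_{\sigma(m)}}_{m_r}. \tag{0.2}$$
This is the standard polynomial with the $y_i$ inserted at fixed positions. Expand the commutative polynomial
$$G=(u_0u_1\cdots u_b)^{a-b}\prod_{0\le i<j\le b}(u_i-u_j)^2=\sum_{\mathbf h}g_{\mathbf h}\,u_0^{h_0}\cdots u_b^{h_b}, \tag{0.3}$$
which is homogeneous of degree $a(b+1)$, and put
$$W_{a,b}=\sum_{\mathbf h}g_{\mathbf h}\,A_{2\mathbf h}(x_1,\dots,x_{2a(b+1)};y_1,\dots,y_b). \tag{0.4}$$

**Theorem 2 (see Theorem 3.2).** $W_{a,b}$ is a nonzero identity of $M_{a,b}(E)$, of degree $(b+1)(2a+1)-1$.

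For $b=0$ this is the standard polynomial $s_{2a}$. For $b\ge 1$ no standard polynomial is an identity, and $W_{a,b}$ takes its place in the following exact sense.

**Theorem 3 (see Theorem 4.1).** A nonzero multilinear identity of $M_{a,b}(E)$ cannot alternate in all but fewer than $b$ of its variables. If it alternates in all but $b$ of them, its degree is at least $(b+1)(2a+1)-1$. Equality holds exactly for the nonzero linear combinations of the polynomials obtained from $W_{a,b}$ by permuting $y_1,\dots,y_b$.

We do not obtain the exact value of $d(a,b)$ for $b\ge1$. The two sides of (0.1) differ by $b(b+1)-1$, so for example $d(a,1)$ is either $4a$ or $4a+1$.

Section 1 proves the lower bound. Section 2 collects the facts about odd supermatrices that are used in Sections 3 and 4 to prove Theorems 2 and 3. Section 5 contains the asymptotics.

**Remark.** The lower bound rests on the idea of Regev [Re]. He compares the images of $FA_n$ and $FS_n$ under the sign permutation action by asking, for each partition in the hook, whether its conjugate is also in the hook. We make this comparison for the kernels. It applies to polynomial identities because these correspond to combinations of $n$-cycles, and all $n$-cycles have the same sign.

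For ordinary matrices, the parity of the number of cycles was already used by Razmyslov [Ra1] in his bound for the Nagata–Higman theorem; see [G] for a recent refinement. The use of a single odd matrix to encode alternation is due to Rosset [Ro]. The passage from a commutative polynomial to a noncommutative one in (0.4) follows the identity of algebraicity and Formanek's central polynomial [F]; see the survey [D].

## §1. The alternating group and the lower bound.

**1.1. The hook theorem.** Write $FS_n=\bigoplus_{\lambda\vdash n}I_\lambda$ for the decomposition into minimal two-sided ideals. For $\Phi\in FS_n$, let $\Phi_\lambda$ be its component in $I_\lambda$, and let $\Phi(\sigma)$ be the coefficient of $\sigma$.

Let $\varphi^*$ be the sign permutation action of $S_n$ on $V^{\otimes n}$, where $V=V_0\oplus V_1$, $\dim V_0=a$ and $\dim V_1=b$. By [BR, 3.20],
$$\ker\varphi^*=\bigoplus_{\lambda\vdash n,\ \lambda_{a+1}\ge b+1}I_\lambda . \tag{1.1.1}$$

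**1.2. Trace identities.** The supertrace of a matrix in $M_{a,b}(E)$ is the trace of its first diagonal block minus the trace of its second. For $\sigma\in S_n$, let $\operatorname{str}_\sigma$ be the product of the expressions $\operatorname{str}(x_{i_1}\cdots x_{i_k})$ over all cycles $(i_1\cdots i_k)$ of $\sigma$.

**Theorem ([Ra2], [Be]).** The expression $\sum_\sigma\Phi(\sigma)\operatorname{str}_\sigma$ vanishes on $M_{a,b}(E)$ if and only if $\Phi$ belongs to the ideal (1.1.1).

**Definition 1.3.** Let $\Gamma$ be the union of the rectangle with $a+1$ rows and $b+1$ columns and its conjugate. Its size is
$$N=2(a+1)(b+1)-(b+1)^2=(b+1)(2a+1-b). \tag{1.3.1}$$

**Proposition 1.4.** Let $\Phi\in\ker\varphi^*$ be supported on permutations of one sign. If $\Phi_\lambda\ne0$, then $\lambda\supseteq\Gamma$. Moreover, $\varphi^*$ is injective on $FA_n$ if and only if $n<N$.

**Proof.** The automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ maps $I_\lambda$ onto $I_{\lambda'}$, and it maps $\Phi$ to $\pm\Phi$. Thus $\Phi_\lambda\neq0$ implies $\Phi_{\lambda'}\ne0$. By (1.1.1), both $\lambda$ and $\lambda'$ contain the rectangle with $a+1$ rows and $b+1$ columns, so $\lambda\supseteq\Gamma$. This gives injectivity on $FA_n$ for $n<N$.

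If $n\ge N$, choose $\lambda\vdash n$ containing $\Gamma$. The sum of the central idempotents of $I_\lambda$ and $I_{\lambda'}$ is fixed by the automorphism. It is therefore a nonzero element of $FA_n\cap\ker\varphi^*$. ∎

**Theorem 1.5.** We have $d(a,b)\ge N-1$. If $b\ge1$, then $d(a,b)\ge N$.

**Proof.** The least degree is attained by a multilinear identity
$$f=\sum_{\pi\in S_d}c_\pi\,x_{\pi(1)}\cdots x_{\pi(d)}\neq0 .$$
Put $n=d+1$ and
$$\Phi=\sum_{\pi\in S_d}c_\pi\,\bigl(\pi(1)\ \cdots\ \pi(d)\ \ n\bigr)\in FS_n . \tag{1.5.1}$$
Distinct $\pi$ give distinct $n$-cycles, so $\Phi\ne0$. Since $\operatorname{str}(fx_n)$ vanishes on $M_{a,b}(E)$, we have $\Phi\in\ker\varphi^*$ by 1.2. Proposition 1.4 now gives $n\ge N$.

Suppose that $b\ge1$ and $n=N$. Then $\Phi\in I_\Gamma$. For $1\le v\le n$, let $J_v=\sum_{i\ne v}(i\ v)$. On the irreducible module of shape $\Gamma$, this Jucys–Murphy element is diagonalizable, and its eigenvalues are the contents of the removable boxes [OV]. These contents are $\pm(a-b)$. Hence
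$$J_v^2\,\Phi=(a-b)^2\,\Phi. \tag{1.5.2}$$

Let $p,q,v$ be distinct. Let $\tau$ fix $p$ and $q$ and permute the other $n-2$ points cyclically. The coefficient of $\tau$ on the right of (1.5.2) is zero, so
$$\sum_{i,j\neq v}\Phi\bigl((j\ v)(i\ v)\tau\bigr)=0 .$$
The product $(j\ v)(i\ v)\tau$ is an $n$-cycle only when $\{i,j\}=\{p,q\}$. The two resulting cycles are obtained by inserting $p\,q$ and $q\,p$, respectively, just before $v$ in the long cycle of $\tau$.

Therefore interchanging two consecutive entries of a cycle changes the sign of its coefficient in $\Phi$. By (1.5.1), $f$ is a nonzero multiple of the standard polynomial $s_d$.

However, $M_{a,b}(E)$ contains a copy of $E$, via
$$e_0+e_1\longmapsto\begin{pmatrix}e_0&e_1\\ e_1&e_0\end{pmatrix}\in M_{1,1}(E).$$
For distinct generators $\xi_i$ of $E$ we have $s_d(\xi_1,\dots,\xi_d)=d!\,\xi_1\cdots\xi_d\ne0$. This contradiction shows that $n>N$. ∎

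## §2. Odd supermatrices.

**2.1. Notation.** Let $S=S_0\oplus S_1$ be a supercommutative $F$-algebra. Give the indices $1,\dots,a$ parity $|p|=0$ and the indices $a+1,\dots,a+b$ parity $|p|=1$.

A matrix in $M_{a+b}(S)$ is *even* if its $(p,q)$ entry has parity $|p|+|q|$ for all $p,q$. It is *odd* if that entry has parity $|p|+|q|+1$. Matrices are multiplied in the ordinary way, and scalars from $S_0$ are central. The even matrices over $E$ form $M_{a,b}(E)$.

A multilinear polynomial in $x_1,\dots,x_m,y_1,\dots,y_r$ which alternates in the $x_i$ has a unique expression
$$f=\sum_{\pi\in S_r}\sum_{\mathbf m}c_{\pi,\mathbf m}\,A_{\mathbf m}(x_1,\dots,x_m;y_{\pi(1)},\dots,y_{\pi(r)}). \tag{2.1.1}$$
Associate with it the polynomial
$$\hat f(\Theta;y_1,\dots,y_r)=\sum_{\pi,\mathbf m}c_{\pi,\mathbf m}\,\Theta^{m_0}y_{\pi(1)}\Theta^{m_1}\cdots y_{\pi(r)}\Theta^{m_r}. \tag{2.1.2}$$

Let $R$ be the free supercommutative algebra on the entries of one odd matrix $\Theta$ and $r$ even matrices $y_i$. We call these matrices *generic*. If $\hat f$ vanishes on them, then it vanishes on all matrices of these parities over every $S$.

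**Lemma 2.2.** The polynomial $f$ is an identity of $M_{a,b}(E)$ if and only if $\hat f$ vanishes on the generic matrices.

**Proof.** For $\xi\in S_1$, let $\hat\xi$ be the diagonal matrix with entries $(-1)^{|p|}\xi$. It is odd, and it commutes with every even matrix. Any two such matrices anticommute. Consequently, if $\Theta=\sum_i\hat\xi_ix_i$ with all $x_i$ and $y_j$ even, then
$$\hat f(\Theta;y)=\sum_{i_1<\dots<i_m}\hat\xi_{i_1}\cdots\hat\xi_{i_m}\,f(x_{i_1},\dots,x_{i_m};y). \tag{2.2.1}$$

Suppose $\hat f$ vanishes on the generic matrices. Given $x_i,y_j\in M_{a,b}(E)$, adjoin $m$ new Grassmann generators $\xi_i$ to $E$. Then (2.2.1) shows that $f(x;y)=0$.

Conversely, suppose $f$ is an identity. Define $\rho:R\to E$ by sending each odd generator to a Grassmann generator, and each even generator to a sum of $m+r$ products of two Grassmann generators. All the Grassmann generators used are to be distinct. In characteristic zero, $\rho$ is injective on elements of degree at most $m+r$.

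The matrix $\rho(\Theta)$ is a sum of terms $\xi e_{pq}$ with $|p|=|q|$ and terms $\xi\eta\, e_{pq}$ with $|p|\neq|q|$. Each term has the form $\hat\xi x$ with $x$ even. By (2.2.1), $\rho(\hat f)=0$, and so $\hat f=0$. ∎

Let $K$ be an algebraic closure of the field generated over $F$ by the even generators of $R$. Let $\tilde R\supset R$ be the Grassmann algebra over $K$ on the odd generators of $R$. Its augmentation ideal is nilpotent. A bar denotes reduction modulo this ideal.

**Lemma 2.3.** After conjugation by an invertible even matrix over $\tilde R$, the generic odd matrix $\Theta$ is a direct sum of blocks $\Theta_0,\Theta_1,\dots,\Theta_b$ with the following properties.

(a) The block $\Theta_0$ occupies $a-b$ even indices, and $\Theta_0^{2(a-b)}=0$. It is absent if $a=b$.

(b) For $1\le l\le b$, the block $\Theta_l$ occupies one even and one odd index. There are $\mu_l\in\tilde R_0$ and $\zeta_l\in\tilde R_1$ such that all entries of $\Theta_l^2-\mu_l I$ lie in $\zeta_l\tilde R$.

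**Proof.** Put $X=\Theta^2$. We have
$$\bar\Theta=\begin{pmatrix}0&B\\ C&0\end{pmatrix},\qquad \bar X=\begin{pmatrix}BC&0\\0&CB\end{pmatrix},$$
with $B$ and $C$ generic. The $b\times b$ matrix $CB$ has distinct nonzero eigenvalues $\nu_1,\dots,\nu_b\in K$. Since $K^a=\operatorname{im}B\oplus\ker C$, the matrix $BC$ is diagonalizable, with eigenvalues $\nu_1,\dots,\nu_b$ and $a-b$ zeros.

It follows that $X\prod_l(X-\nu_lI)$ is nilpotent. The Chinese remainder theorem gives orthogonal idempotents $Q_0,\dots,Q_b\in K[X]$ with sum $I$, whose reductions are the spectral projections of $\bar X$ for $0,\nu_1,\dots,\nu_b$. They are even and commute with $\Theta$.

The even matrix $U=\sum_lQ_l\bar Q_l$ satisfies $\bar U=I$ and $Q_lU=U\bar Q_l$. Conjugating by $U$, and then by an element of $GL_a(K)\times GL_b(K)$, turns the $Q_l$ into coordinate projections. This gives blocks of the stated sizes.

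Part (a) is Rosset's argument. The entries of $\Theta_0$ are odd, so $\operatorname{tr}\Theta_0^{2j}=-\operatorname{tr}\Theta_0^{2j}=0$ for $j\ge1$. The entries of $\Theta_0^2$ lie in the commutative algebra $\tilde R_0$. Newton's formulas and the Cayley–Hamilton theorem give $(\Theta_0^2)^{a-b}=0$.

For (b), write
$$\Theta_l=\begin{pmatrix}\alpha&s\\ t&\beta\end{pmatrix}$$
with $\alpha,\beta$ odd and $s,t$ even. Then
$$\Theta_l^2=st\,I+(\alpha+\beta)\begin{pmatrix}0&s\\ t&0\end{pmatrix}. \tag{2.3.1}$$
Take $\mu_l=st$ and $\zeta_l=\alpha+\beta$. ∎

## §3. The identity.

Let $f$ be as in (2.1.1). We separate the exponents according to parity. For $\pi\in S_r$ and $\varepsilon\in\{0,1\}^{r+1}$, define
$$f_{\pi,\varepsilon}(u_0,\dots,u_r)=\sum_{\mathbf h}c_{\pi,\,2\mathbf h+\varepsilon}\;u_0^{h_0}\cdots u_r^{h_r}.$$

**Proposition 3.1.** Let $r=b$, and suppose that every $f_{\pi,\varepsilon}$ is divisible by the polynomial $G$ of (0.3). Then $f$ is an identity of $M_{a,b}(E)$.

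**Proof.** By Lemma 2.2 it suffices to prove that $\hat f=0$ over $\tilde R$. Conjugating all the matrices simultaneously, we may assume that $\Theta$ has the form of Lemma 2.3. Let $Q_l$ be the projection onto block $l$, with $Q_0=0$ if $a=b$.

Fix $\pi$, $\varepsilon$ and a function $\kappa:\{0,\dots,b\}\to\{0,\dots,b\}$. Define an $\tilde R_0$-linear map $L$ from $\tilde R_0[u_0,\dots,u_b]$ to matrices by
$$L(u_0^{h_0}\cdots u_b^{h_b})=Q_{\kappa(0)}\Theta^{2h_0+\varepsilon_0}\;y_{\pi(1)}\;Q_{\kappa(1)}\Theta^{2h_1+\varepsilon_1}\cdots y_{\pi(b)}\;Q_{\kappa(b)}\Theta^{2h_b+\varepsilon_b}.$$
Since $\sum_l Q_l=I$, the matrix $\hat f$ is the sum of the $L(f_{\pi,\varepsilon})$ over all $\pi,\varepsilon,\kappa$. It is thus enough to show that $L$ kills every multiple of $G$.

If $\kappa(i)=0$ for some $i$, then $L$ kills every multiple of $u_i^{a-b}$, by Lemma 2.3(a).

Otherwise $\kappa$ maps $b+1$ points into $\{1,\dots,b\}$, so $\kappa(i)=\kappa(j)=l$ for some $i<j$. Multiplying a polynomial by $u_i-\mu_l$ or by $u_j-\mu_l$ inserts a factor $Q_l(\Theta^2-\mu_lI)$ in each term of its image under $L$. All entries of that factor lie in the two-sided ideal $\zeta_l\tilde R$, whose square is zero. Hence $L$ kills the ideal $(u_i-\mu_l,\ u_j-\mu_l)^2$. This ideal contains $(u_i-u_j)^2$, and therefore contains $G$. ∎

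**Theorem 3.2.** The polynomial $W_{a,b}$ is a nonzero identity of $M_{a,b}(E)$. Hence
$$d(a,b)\le 2a(b+1)+b=(b+1)(2a+1)-1. \tag{3.2.1}$$

**Proof.** For $f=W_{a,b}$, the only nonzero polynomial $f_{\pi,\varepsilon}$ is $f_{\mathrm{id},0}=G$, so Proposition 3.1 applies. Different $A_{2\mathbf h}$ have the $y_i$ in different positions. They are therefore linearly independent, and $W_{a,b}\ne0$. ∎

**Example 3.3.** For $b=1$,
$$\hat W_{a,1}=\Theta^{2a-2}\,\bigl[\Theta^2,[\Theta^2,y]\bigr]\,\Theta^{2a-2},$$
of degree $4a+1$. When also $a=1$, this is the standard Lie polynomial of degree $5$, in agreement with $d(1,1)=5$.

## §4. Identities which alternate in all but $b$ variables.

We now prove the converse of Proposition 3.1.

**Theorem 4.1.** Let $f\neq0$ be as in (2.1.1), with $r\le b$. Then $f$ is an identity of $M_{a,b}(E)$ if and only if $r=b$ and every $f_{\pi,\varepsilon}$ is divisible by $G$.

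**Note** that this implies Theorem 3. Indeed, a nonzero $f_{\pi,\varepsilon}$ is homogeneous of degree $(m-\sum_i\varepsilon_i)/2$. Divisibility by $G$ forces $m\ge2a(b+1)$. When equality holds, it forces $\varepsilon=0$ and makes $f_{\pi,0}$ a scalar multiple of $G$.

**4.2. The substitutions.** Assume that $f$ is an identity. We study the coefficients belonging to one permutation $\pi$. After renaming the $y_i$ we may take $\pi=\mathrm{id}$, and we write $c_{\mathbf m}$ and $f_\varepsilon$.

Work over a free supercommutative algebra. Let $\Theta$ be the direct sum of blocks $\Theta_0,\dots,\Theta_b$ placed as in Lemma 2.3. Here $\Theta_0$ has independent odd entries $\theta_{pq}$, and
$$\Theta_l=\begin{pmatrix}\alpha_l&t_l\\ t_l&0\end{pmatrix},\qquad 1\le l\le b,$$
with independent even $t_l$ and odd $\alpha_l$.

For each $i=0,\dots,r$, choose a block $\kappa(i)$ and two indices $p_i,q_i$ in it. Put
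$$y_i=\gamma_i\,e_{q_{i-1},\,p_i}\qquad(1\le i\le r).$$
Here $\gamma_i=1$ if $|q_{i-1}|=|p_i|$, and $\gamma_i$ is a new odd generator otherwise. Thus each $y_i$ is even, and $\gamma_1\cdots\gamma_r\neq0$.

Suppose that the values of $\kappa$ are distinct, except possibly for one coincidence $\kappa(i)=\kappa(j)$ with $i<j$. A permutation $\pi$ can contribute to row $p_0$ of $\hat f$ only if the edges $\kappa(k-1)\to\kappa(k)$, taken in the order $\pi$, form a trail starting at $\kappa(0)$.

Only $\pi=\mathrm{id}$ has this property. The only possible choice in such a trail occurs on first reaching $\kappa(i)$, and leaving there by edge $j+1$ makes it impossible to return for edge $i+1$. So by Lemma 2.2, the $(p_0,q_r)$ entry of $\hat f$ gives
$$\sum_{\mathbf m}c_{\mathbf m}\,(\Theta^{m_0})_{p_0q_0}\,\gamma_1\,(\Theta^{m_1})_{p_1q_1}\cdots\gamma_r\,(\Theta^{m_r})_{p_rq_r}=0. \tag{4.2.1}$$

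We also need the powers of $\Theta_l$ for $l\geq1$. Let $P=e_{12}+e_{21}$. As $\alpha_l^2=0$,
$$\Theta_l^m=t_l^mP^m+\alpha_lt_l^{m-1}\sum_{k=0}^{m-1}P^ke_{11}P^{m-1-k}.$$
The last sum equals $hP$ if $m=2h$, and $hI+e_{11}$ if $m=2h+1$. Therefore, for $p,q$ in block $l$,
$$(\Theta^m)_{pq}=\begin{cases}t_l^m,& m\equiv|p|+|q|\pmod 2,\\[2pt] \bigl(\lfloor m/2\rfloor+\iota_{pq}\bigr)\,\alpha_l\,t_l^{m-1},&\text{otherwise.}\end{cases} \tag{4.2.2}$$
Here $\iota_{pq}=1$ if $p=q$ is the even index of the block, and $\iota_{pq}=0$ otherwise.

**The proof of Theorem 4.1.** Sufficiency is Proposition 3.1. We prove necessity in three steps. In each step, $\delta_k\in\{0,1\}$ denotes the parity of $|p_k|+|q_k|$. It can be prescribed at will whenever $\kappa(k)\ne0$.

*Step 1: $r=b$.* Suppose $r<b$. Choose $\kappa$ injective with values in $\{1,\dots,b\}$, and set all $\alpha_l=0$. Then (4.2.1) and (4.2.2) give
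$$f_\delta\bigl(t_{\kappa(0)}^2,\dots,t_{\kappa(r)}^2\bigr)=0$$
for every $\delta$. Hence all $f_\delta$ vanish. Since $\pi$ was arbitrary, $f=0$, contrary to assumption.

*Step 2: $u_i^{a-b}$ divides $f_\varepsilon$.* We may assume $a>b$. Put $\kappa(i)=0$, let the other values of $\kappa$ be $1,\dots,b$, and set all $\alpha_l=0$.

Let $k<2(a-b)$. Then $\Theta_0^k\ne0$, because the product of the first $k$ terms of the staircase $\theta_{11},\theta_{12},\theta_{22},\theta_{23},\dots$ arises exactly once in one of its entries. Choose $p_i,q_i$ so that $(\Theta_0^k)_{p_iq_i}\neq0$.

The terms of (4.2.1) of degree $k$ in the $\theta_{pq}$ are those with $m_i=k$. Among these, different $\mathbf m$ give different monomials in $t_1,\dots,t_b$. Varying the other $\delta$'s, we obtain $c_{\mathbf m}=0$ whenever $m_i=k$. So $m_i\ge2(a-b)$ in every nonzero term, as required.

*Step 3: $(u_i-u_j)^2$ divides $f_\varepsilon$.* Let $i<j$. Choose $\kappa$ onto $\{1,\dots,b\}$ with $\kappa(i)=\kappa(j)=l$. Keep $\alpha_l$ and set the other $\alpha$'s equal to zero. Write $t^\varepsilon=\prod_kt_{\kappa(k)}^{\varepsilon_k}$.

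Below, all polynomials in the $u_k$ are evaluated at $u_k=t_{\kappa(k)}^2$, which is a generic point of the hyperplane $u_i=u_j$. The part of (4.2.1) free of $\alpha_l$ says that $f_\delta=0$ at this point. So every $f_\varepsilon$ vanishes on the hyperplane.

Now take the part linear in $\alpha_l$. Let $\varepsilon'$ and $\varepsilon''$ be obtained from $\delta$ by changing coordinate $i$ and coordinate $j$, respectively. By (4.2.2), the terms in which $\alpha_l$ comes from position $i$ have exponents of parity $\varepsilon'$. They contribute the scalar factor
$$t_l^{-1}\,t^{\varepsilon'}\Bigl(u_i\frac{\partial}{\partial u_i}+\iota_{p_iq_i}\Bigr)f_{\varepsilon'} .$$
The summand containing $\iota_{p_iq_i}$ is zero, by the vanishing just proved. Position $j$ is treated in the same way. After removing the common factors, we get
$$t^{\varepsilon'}\,\frac{\partial f_{\varepsilon'}}{\partial u_i}+(-1)^{\omega}\,t^{\varepsilon''}\,\frac{\partial f_{\varepsilon''}}{\partial u_j}=0, \tag{4.1.1}$$
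where $\omega$ is the number of odd elements among $\gamma_{i+1},\dots,\gamma_j$. The sign comes from moving $\alpha_l$ past these elements.

Replace each of $p_j$ and $q_j$ by the other index of block $l$. This leaves $\delta$ unchanged. Among $\gamma_{i+1},\dots,\gamma_j$, it changes the parity of $\gamma_j$ only. Thus (4.1.1) holds with both signs, and $\partial f_{\varepsilon'}/\partial u_i$ vanishes on the hyperplane. Since $\delta$ was arbitrary, $(u_i-u_j)^2$ divides every $f_\varepsilon$.

The factors found in Steps 2 and 3 are pairwise coprime, and their product is $G$. ∎

## §5. Asymptotics, as $a\to\infty$.

**Corollary 5.1.** For all $a\ge b\ge1$,
$$1-b^2\ \le\ d(a,b)-2a(b+1)\ \le\ b. \tag{5.1.1}$$
In particular:

(a) For fixed $b$, we have $d(a,b)=2(b+1)a+O(1)$.

(b) If $a\to\infty$ and $b/a\to0$, then $d(a,b)\big/\bigl(2a(b+1)\bigr)\to1$.

(c) For all $a\ge b\geq1$, the degree of $W_{a,b}$ is less than $2\,d(a,b)$.

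**Proof.** The inequalities (5.1.1) restate Theorems 1.5 and 3.2, and (a) and (b) follow at once. For (c),
$$\frac{\deg W_{a,b}}{d(a,b)}<\frac{2a+1}{2a+1-b}<2 .\qquad ∎$$

**Remark 5.2.** By Proposition 1.4, the number $N$ is the exact threshold for combinations of even permutations. A better lower bound must therefore use more about $n$-cycles than their common sign, as the second half of the proof of Theorem 1.5 does.

The upper bound in (0.1) is exact for $b=0$, for $a=b=1$, and for all identities of the kind considered in Theorem 3. We do not know whether
$$d(a,b)=(b+1)(2a+1)-1$$
holds in general.
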